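\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ld}{\underline{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[A characterization of common hypercyclicity]{A characterization of common hypercyclicity for translation operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\la_n)$ be a sequence of non-zero complex numbers. We prove that some entire function $f$ has dense translates $\{f(z+\la_na):n=1,2,\ldots\}$ for every $a\neq0$ if and only if $(\la_n)$ does not stay within bounded distance of a finite union of lacunary sequences. Such functions then form a residual set. This gives a complete answer to a question of Costakis and contains the sufficient conditions found by Tsirivas and by Bayart. The same criterion holds when $a$ is confined to a circle or to any uniformly perfect set, in several complex variables, and for uniformly mixing operator groups. For separated sequences we also determine exactly when a common frequently hypercyclic function exists.
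\end{abstract}

\maketitle

\section{Introduction}

We begin with notation. We write $\N=\{1,2,\ldots\}$ and $\C^*=\C\setminus\{0\}$, and $\#A$ is the cardinality of $A$. The space $\ch(\C^d)$ of entire functions on $\C^d$ carries the topology of local uniform convergence, and $T_a$ is the translation $T_af(z)=f(z+a)$. A vector $f$ is \emph{hypercyclic} for a sequence of operators $(T_n)$ if $\{T_nf:n\in\N\}$ is dense. The set of these vectors is $HC(\{T_n\})$. The vector $f$ is \emph{frequently hypercyclic} if $\{n:T_nf\in V\}$ has positive lower density $\ld$ for every non-empty open set $V$. A sequence $(\mu_n)$ in $\C^*$ is \emph{lacunary} if $\inf_n|\mu_{n+1}/\mu_n|>1$.

Birkhoff \cite{Bi} found an entire function with dense integer translates. Costakis and Sambarino \cite{CS} showed that a generic entire function is hypercyclic for all the sequences $(T_{na})$, $a\in\C^*$, at once. This led Costakis to the following problem.

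\medskip
\noindent{\bf Question} \cite{Co}. Given $\La=(\la_n)$ in $\C^*$ with $\la_n\to\infty$, is the set $\bigcap_{a\in\C^*}HC(\{T_{\la_na}\})$ non-empty?
\medskip

The answer depends on $\La$. Our starting point is the theorem of Tsirivas \cite{T1} that it is positive when $i(\La)=1$, where $i(\La)$ is the infimum of $\limsup_n|\mu_{n+1}/\mu_n|$ over all subsequences $(\mu_n)$ of $\La$. It is also positive under each of the next two conditions, due to Tsirivas \cite{T2} and Bayart \cite{Ba} respectively.
\begin{enumerate}
\item[$(\Sigma)$] For each $M$, some subsequence satisfies $|\mu_{n+1}|-|\mu_n|>M$ and $\sum1/|\mu_n|=\infty$.
\item[(SG)] $\La$ is positive and increasing, and for each $M$ some lacunary subsequence satisfies $\mu_n\sum_{k>n}1/\mu_k>M$ for all $n$.
\end{enumerate}
For $a$ restricted to a circle centered at $0$, Costakis \cite{Co} had used $(\Sigma)$. Tsirivas \cite{T3} weakened this to the condition (C), in which the divergence of the series is replaced by $\limsup_n|\mu_n|\sum_{k\ge n}1/|\mu_k|=\infty$.

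In the other direction, Costakis, Tsirivas and Vlachou \cite{CTV} showed that the answer is negative when $\liminf|\la_{n+1}/\la_n|>2$. For positive increasing sequences Bayart \cite{Ba} replaced $2$ by $1$. He also reformulated the question in terms of coverings of the parameter set. The problem of describing all the sequences with a positive answer is raised in \cite{T2} and \cite{T3}. We solve it here.

The relevant quantity is a count of terms. Put
\[
s(\La):=\sup_{t\ge1}\ \max\Big\{\#F:\ \begin{array}{l}F\subset\{\la_n:\ t\le|\la_n|\le2t\},\\ |\mu-\mu'|\ge1\text{ for distinct }\mu,\mu'\in F\end{array}\Big\}.
\]
A compact set $P$ with at least two points is \emph{uniformly perfect} if there is $c\in(0,1)$ such that, for all $x\in P$ and $0<r\le\diam P$, some $y\in P$ satisfies $cr\le|x-y|\le r$. Circles, segments, all non-degenerate continua and the middle-third Cantor set are examples. Our main result follows. It does not assume that $\la_n\to\infty$.

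\begin{thm}\label{main}
For a sequence $\La=(\la_n)$ in $\C^*$ the following are equivalent.
\begin{enumerate}
\item[(i)] $s(\La)=\infty$.
\item[(ii)] $\La$ does not stay within bounded distance of a finite union of lacunary sequences.
\item[(iii)] $\bigcap_{a\in\C^*}HC(\{T_{\la_na}\})$ is a dense $G_\de$ subset of $\ch(\C)$.
\item[(iv)] $\bigcap_{a\in P}HC(\{T_{\la_na}\})\ne\emptyset$ for some uniformly perfect set $P\subset\C^*$.
\end{enumerate}
If they fail, then for every entire function $f$ the set of those $a$ for which $f\notin HC(\{T_{\la_na}\})$ has Hausdorff dimension $2$ in every disk.
\end{thm}

In particular, an increasing sequence of positive integers gives a positive answer to the Question exactly when it is not a finite union of lacunary sequences. Uniform perfectness is the right notion in (iv), as the next result shows.

\begin{thm}\label{param}
Suppose that $s(\La)<\infty$ and that $\La$ has a subsequence $\mu_n\to\infty$ with $\sup_n|\mu_{n+1}/\mu_n|<\infty$. Let $A\subset\C^*$ be $\sigma$-compact. Then $\bigcap_{a\in A}HC(\{T_{\la_na}\})$ is empty if $A$ contains a uniformly perfect set, and is a dense $G_\de$ subset of $\ch(\C)$ otherwise.
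\end{thm}

Theorems \ref{main} and \ref{param} decide every $\sigma$-compact parameter set for every sequence $\la_n\to\infty$ with $i(\La)<\infty$. When $i(\La)=\infty$ and $s(\La)<\infty$, we do not classify the sets $A$ that have no uniformly perfect subset.

The criterion is not special to one variable. Following \cite{Ba}, a strongly continuous group $(T_a)_{a\in\R^d}$ on an $F$-space is \emph{uniformly mixing} if for all non-empty open sets $U,V$ there is $R$ with the following property: whenever $0,w_1,\ldots,w_N$ are at mutual distances at least $R$, some $f\in U$ satisfies $T_{w_j}f\in V$ for all $j$.

\begin{thm}\label{groups}
Let $d\ge1$ and consider one of the following settings.
\begin{enumerate}
\item[(A)] $\K=\C$, and $(T_a)_{a\in\C^d}$ is the translation group on $X=\ch(\C^d)$.
\item[(B)] $\K=\R$, and $(T_a)_{a\in\R^d}$ is a uniformly mixing group on a separable infinite-dimensional $F$-space $X$.
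\end{enumerate}
Let $\La$ be a sequence in $\K\setminus\{0\}$. Then $\bigcap_{a\in\K^d\setminus\{0\}}HC(\{T_{\la_na}\})$ is a dense $G_\de$ subset of $X$ if $s(\La)=\infty$, and is empty otherwise.
\end{thm}

Case (A) with $\la_n=n$ is a theorem of Bayart and Gauthier \cite{BG}. Case (B) under (SG) is the main theorem of \cite{Ba}. Our last result concerns frequent hypercyclicity.

\begin{thm}\label{freq}
Let $\La$ be a sequence in $\C^*$ such that $(|\la_n|)$ is non-decreasing and $\inf_{n\ne k}|\la_n-\la_k|>0$. There is an entire function that is frequently hypercyclic for $(T_{\la_na})$ for every $a\in\C^*$ if and only if each of the sets
\[
\cn_M:=\{n\in\N:\ |\la_{n+M}|\le2|\la_n|\},\qquad M\in\N,
\]
has positive lower density.
\end{thm}

Bayart \cite{Ba} obtained such a function for $\la_n=n$, and treated further sequences with $a$ restricted to the unit circle.

Let us compare our approach with the earlier ones. As in \cite{CS}, \cite{T1} and \cite{Ba}, Runge's and Baire's theorems reduce existence to a geometric task. One must find widely spaced points such that, for every parameter $a$, some $\la_na$ comes very close to one of them. In those papers the points come from explicit partitions, and the hypotheses on $\La$ serve to keep the resulting disks apart.

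We choose the points at random. Suppose that $M$ well separated terms lie in one annulus. A given parameter is then missed with probability exponentially small in $M$, and this event depends on only $O(M^2)$ others, however far out the annulus lies. The Lov\'asz local lemma therefore applies. The model for this argument is the original use of that lemma by Erd\H{o}s and Lov\'asz \cite{EL}, who colored the line so that every translate of a large finite set receives all colors.

For non-existence we take from \cite{CTV} the test function $z$ and the use of nested sets. We combine them with a Cantor construction of the kind that Pollington \cite{Po} and de Mathan \cite{dM} used for lacunary sequences modulo one.

The plan is as follows. Section 2 reduces Theorems \ref{main} and \ref{groups} to three propositions. These are proved in Sections 3--5 and combined in Section 6. Sections 7 and 8 prove Theorems \ref{param} and \ref{freq}, and Section 9 contains examples.

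\section{An outline of the proof and notation}

Throughout, $\K$ is $\R$ or $\C$, and $\|a\|=\max_k|a_k|$ on $\K^d$. In both settings of Theorem \ref{groups} the map $(a,f)\mapsto T_af$ is continuous; in (B) this follows from the Banach--Steinhaus theorem. Compact subsets of $X$ are nowhere dense, because $X$ is infinite-dimensional.

Call a set $W\subset\K^d$ \emph{$R$-split} if any two distinct points $w,w'\in W$ satisfy $|w_k-w'_k|>R$ at the \emph{first} coordinate $k$ where they differ. This implies $\|w-w'\|>R$, and for $d=1$ it means nothing more.

We say that a compact set $S\subset\K^d$ has the \emph{covering property} for $\La$ if for all $\e,R>0$ there is a finite set $W\subset\K^d\setminus\{0\}$ such that
\begin{enumerate}
\item[1)] $W\cup\{0\}$ is $R$-split;
\item[2)] for every $a\in S$ there are $n\in\N$ and $w\in W$ with $\|\la_na-w\|<\e$.
\end{enumerate}

\begin{prop}\label{cover}
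Let $\La$ be a sequence in $\K\setminus\{0\}$ with $s(\La)=\infty$. Every compact set $S\subset\{a\in\K^d:a_1\ne0\}$ has the covering property.
\end{prop}

\begin{prop}\label{baire}
In the settings of Theorem \ref{groups}, if $S$ has the covering property, then $\bigcap_{a\in S}HC(\{T_{\la_na}\})$ is a dense $G_\de$ subset of $X$.
\end{prop}

\begin{prop}\label{bad}
Let $s(\La)<\infty$ and $f\in\ch(\C)$. The set of all $a\in\C$ with $f\notin HC(\{T_{\la_na}\})$ meets every uniformly perfect set, and has Hausdorff dimension $2$ in every disk.
\end{prop}

Proposition \ref{cover} is the main step. In setting (B), Proposition \ref{baire} is essentially \cite[Theorem 2.2]{Ba}.

\subsection{Properties of the number $s(\La)$}

\begin{lem}\label{index}
{\rm(a)} If $s(\La)=\infty$, then for every integer $M\ge2$ and every $H\ge1$ there are $t\ge\max\{1,H/4\}$ and terms $\mu_1,\ldots,\mu_M$ of $\La$ such that $t\le|\mu_j|\le2t$ and $|\mu_j-\mu_l|\ge H$ for $j\ne l$.

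{\rm(b)} $s(\La)<\infty$ if and only if $\La$ stays within bounded distance of a finite union of lacunary sequences.
\end{lem}

\begin{proof}
By comparing areas, a closed disk of radius $H$ contains at most $(2H+1)^2$ points at mutual distances at least $1$.

(a) Take at least $M(2H+1)^2$ terms at mutual distances at least $1$ in one annulus $t\le|z|\le2t$. Select one, discard all those within distance $H$ of it, and repeat $M$ times. Finally, $H\le|\mu_1-\mu_2|\le4t$.

(b) Let $s(\La)<\infty$. In each annulus $2^k\le|z|\le2^{k+1}$, $k\ge0$, choose a maximal set of terms at mutual distances at least $1$. Every term of modulus at least $1$ is within distance $1$ of a chosen term. Treating even and odd $k$ separately, we distribute the chosen terms among at most $2s(\La)$ finite or infinite sequences with ratios at least $2$ in modulus. Finite ones may be prolonged, and terms of modulus less than $1$ are within bounded distance of any fixed point.

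Conversely, let $\La$ lie within distance $D$ of a finite union of lacunary sequences. This union has boundedly many points in $t/2\le|z|\le3t$, uniformly in $t$. So for $t\ge2D$ the terms of $\La$ in $t\le|z|\le2t$ are covered by boundedly many disks of radius $D$. For $t<2D$ they lie in one disk of radius $4D$. Hence $s(\La)<\infty$.
\end{proof}

\subsection{Two probabilistic tools}

We use the local lemma in the following form.

\begin{lem}\label{lll}
Let $\xi(x)$ be countably many independent random variables with values in $\{0,1\}$. Let $(E_\alpha)$ be a countable family of events, where $E_\alpha$ is determined by the $\xi(x)$ with $x$ in a finite set $F_\alpha$. Call $\alpha,\alpha'$ neighbors, and write $\alpha\sim\alpha'$, if $F_\alpha\cap F_{\alpha'}\ne\emptyset$. Suppose that numbers $0<y_\alpha\le1/2$ satisfy
\[
\Pb(E_\alpha)\le y_\alpha\exp\Big(-2\sum_{\alpha'\sim\alpha}y_{\alpha'}\Big)\qquad\text{for all }\alpha.
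\]
Then there is a choice of the values $\xi(x)$ for which no $E_\alpha$ occurs.
\end{lem}

For finite families this follows from \cite[Lemma 5.1.1]{AS}, since $1-y\ge e^{-2y}$ on $[0,1/2]$. The countable case follows by compactness of $\{0,1\}^{\N}$.

We also use the bounded differences inequality \cite{Mc}. If $\Phi$ is a function of $N$ independent random variables, and changing one of them changes $\Phi$ by at most $C$, then
\begin{equation}\label{mcd}
\Pb\big(|\Phi-\mathbb{E}\Phi|\ge u\big)\le2\exp\big(-2u^2/(NC^2)\big),\qquad u>0.
\end{equation}

\section{Construction of the centers of the disks}

In this section we prove Proposition \ref{cover}. Fix $S$, $\e$ and $R$.

\subsection{Step 1. The constants}
Put $r:=\min_{a\in S}|a_1|>0$ and $\de:=\min\{\e/4,r/2\}$. Let $G:=\de\Z$ if $\K=\R$, and $G:=\de(\Z+i\Z)$ if $\K=\C$. For $z\in\K$ let $[z]$ be a point of $G$ nearest to $z$, so that $|[z]-z|\le\de$. Define
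\[
\Omega:=\{u\in G:|u|\le R\},\qquad p:=2^{-\#\Omega},
\]
\[
c:=\tfrac12p^2(p/2)^d,\qquad C:=(4R/\de+5)^{2d}.
\]
Choose $M\ge2$ so large that
\begin{equation}\label{M}
2e^{-cM}\le\frac{e^{-2}}{CM^2}.
\end{equation}
Choose $H\ge1$ with $Hr/8>R+\de$, and take $t,\mu_1,\ldots,\mu_M$ from Lemma \ref{index}(a).

\subsection{Step 2. A finite set of parameters}
Let $Y$ be the finite set of points $b\in t^{-1}G^d$ with $\|a-b\|\le\de/t$ for some $a\in S$. Every $b\in Y$ has $|b_1|\ge r/2$. Since $t\ge H/4$, the choice of $H$ gives
\begin{equation}\label{first}
|[\mu_jb_1]|>R,\qquad |[\mu_jb_1]-[\mu_lb_1]|>2R\quad(j\ne l).
\end{equation}
Let $Y_k$ be the projection of $Y$ on the first $k$ coordinates. For $b\in Y_k$ put
\[
x_j(b):=([\mu_jb_1],\ldots,[\mu_jb_k])\in G^k,\qquad j=1,\ldots,M.
\]
For $k=0$ both $Y_0$ and $G^0$ consist of the empty tuple.

\subsection{Step 3. Random selection, one coordinate at a time}

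\begin{lem}\label{select}
For $k=0,\ldots,d$ there is an $R$-split set
\[
W_k\subset\{x_j(b):b\in Y_k,\ 1\le j\le M\}
\]
such that, for every $b\in Y_k$, the set $J(b):=\{j:x_j(b)\in W_k\}$ has at least $(p/2)^kM$ elements.
\end{lem}

\begin{proof}
For $k=0$ take $W_0=G^0$. Let $k\ge1$ and suppose that $W_{k-1}$ has been fixed. A prime will denote deletion of the last coordinate.

Toss an independent fair coin $\xi(x)\in\{0,1\}$ at each $x\in G^k$, and put
\[
N(x):=\{(x',x_k+u):u\in\Omega\}.
\]
Call $x$ \emph{isolated} if $\xi(x)=1$ and $\xi=0$ on the rest of $N(x)$. This has probability $p$. For $b\in Y_k$, let $E_b$ be the event that $x_j(b)$ is isolated for fewer than $\frac p2\#J(b')$ indices $j\in J(b')$.

By \eqref{first}, the sets $N(x_1(b)),\ldots,N(x_M(b))$ are pairwise disjoint. The events ``$x_j(b)$ is isolated'' are therefore independent. Applying \eqref{mcd} to the sum of their indicators over $j\in J(b')$, we get
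\[
\Pb(E_b)\le2\exp\big(-\tfrac12p^2\,\#J(b')\big)\le2e^{-cM}.
\]

The event $E_b$ is determined by the coins in $\bigcup_jN(x_j(b))$. If $\tilde b\in Y_k$ is a neighbor of $b$, then $\|x_j(b)-x_l(\tilde b)\|\le2R$ for some $j,l$. Hence
\[
\Big\|\tilde b-\frac{\mu_j}{\mu_l}\,b\Big\|\le\frac{2R+2\de}{t}.
\]
The lattice $t^{-1}G^k$ has mesh $\de/t$, so at most $C$ points $\tilde b$ satisfy this inequality for given $j,l$. Thus $b$ has at most $CM^2$ neighbors, itself included. By \eqref{M}, Lemma \ref{lll} applies with $y_b=1/(CM^2)$. Fix values of the coins for which no $E_b$ occurs.

Let $W_k$ be the set of isolated points of the form $x_j(b)$ with $b\in Y_k$ and $j\in J(b')$. Then
\[
\#J(b)\ge\tfrac p2\,\#J(b')\ge(p/2)^kM.
\]
It remains to check that $W_k$ is $R$-split. Let $x\ne\tilde x$ belong to $W_k$. Both $x'$ and $\tilde x'$ lie in $W_{k-1}$, so the required inequality holds by induction if $x'\ne\tilde x'$. If $x'=\tilde x'$, then $|x_k-\tilde x_k|>R$, because $x$ is isolated and $\xi(\tilde x)=1$.
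\end{proof}

\subsection{Step 4. The final set}
Put $W:=W_d$. By \eqref{first}, every $w\in W$ has $|w_1|>R$. So $0\notin W$ and $W\cup\{0\}$ is $R$-split. Given $a\in S$, choose $b\in Y$ with $\|a-b\|\le\de/t$, and then $j\in J(b)$. We have $x_j(b)\in W$ and
\[
\|\mu_ja-x_j(b)\|\le2t\cdot\frac\de t+\de<\e.
\]
This proves Proposition \ref{cover}. \qed

\section{Approximation on the disks: proof of Proposition \ref{baire}}

The reason for working with split sets is that Runge's theorem can be applied to them one variable at a time. The idea is that of Kallin's separation lemma; see \cite{BG} for polynomial convexity in the present context.

\begin{lem}\label{runge}
Let $F\subset\C^d$ be finite and $2\rho$-split. Put $\Delta_v:=\{z:\|z-v\|\le\rho\}$ and $L:=\bigcup_{v\in F}\Delta_v$. For each $w\in F$, the indicator function of $\Delta_w$ is a uniform limit of polynomials on $L$.
\end{lem}

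\begin{proof}
For $d=1$ this is Runge's theorem. Let $d>1$ and $\eta>0$, and write $z=(z_1,\hat z)$. The set $\hat F:=\{\hat v:v\in F,\ v_1=w_1\}$ is $2\rho$-split. By induction, some polynomial $q(\hat z)$ is within $\eta$ of the indicator of $\Delta_{\hat w}$ on $\bigcup_{\hat v\in\hat F}\Delta_{\hat v}$.

The disks $|z_1-v_1|\le\rho$, $v\in F$, are pairwise equal or disjoint. So some polynomial $u(z_1)$ is within $\eta/(1+\sup_L|q|)$ of the indicator of $\{|z_1-w_1|\le\rho\}$ on their union. The product $uq$ is within $2\eta$ of the indicator of $\Delta_w$ on $L$.
\end{proof}

\begin{lem}\label{mix}
In the settings of Theorem \ref{groups}, let $U,V\subset X$ be non-empty and open. There is $R>0$ such that, for every finite set $W\not\ni0$ with $W\cup\{0\}$ $R$-split, some $f\in U$ satisfies $T_wf\in V$ for all $w\in W$.
\end{lem}

\begin{proof}
In (B) this is contained in the definition. In (A), choose polynomials $g\in U$ and $h\in V$. Choose $\rho$ so that entire functions close enough to $g$ on $\Delta_0=\{\|z\|\le\rho\}$ belong to $U$, and those close enough to $h$ on $\Delta_0$ belong to $V$. Put $R:=2\rho$ and apply Lemma \ref{runge} to $F=W\cup\{0\}$. If the polynomials $q_w$, $w\in F$, approximate the indicators of the $\Delta_w$ well enough, then
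\[
f(z):=g(z)q_0(z)+\sum_{w\in W}h(z-w)q_w(z)
\]
has the required properties.
\end{proof}

We now prove Proposition \ref{baire}. For a non-empty open set $V\subset X$ put
\[
E(V):=\{f\in X:\ \forall a\in S\ \ \exists n\in\N,\ T_{\la_na}f\in V\}.
\]
The set $\bigcap_{a\in S}HC(\{T_{\la_na}\})$ is the intersection of the $E(V)$ as $V$ runs through a countable base. By Baire's theorem it suffices to show that each $E(V)$ is open and dense.

The pairs $(a,f)$ such that $T_{\la_na}f\in V$ for some $n$ form an open subset of $S\times X$. Since $S$ is compact, $E(V)$ is open.

Let $U$ be non-empty and open. By joint continuity there are $\e>0$ and a non-empty open set $V_0$ with $T_uV_0\subset V$ for $\|u\|<\e$. Take $R$ from Lemma \ref{mix} for $U,V_0$, and then $W$ from the covering property. We obtain $f\in U$ with $T_wf\in V_0$ for all $w\in W$. For $a\in S$ choose $n$ and $w\in W$ with $\|\la_na-w\|<\e$. Then $T_{\la_na}f=T_{\la_na-w}T_wf\in V$. Thus $f\in U\cap E(V)$. \qed

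\section{Exceptional parameters: proof of Proposition \ref{bad}}

In this section $s:=s(\La)<\infty$. Call $Z\subset\C$ \emph{$R$-clustered} if no two of its points are at a distance belonging to $[1,R]$.

Let $m\in\N$ and $0<\beta\le1/2$. An \emph{$(m,\beta)$-system} is a family of closed disks arranged in generations $l=0,1,\ldots$ as follows. Generation $0$ is a single disk of radius $r_0$. The disks of generation $l$ have radius $r_l:=r_0\beta^l$. Each of them contains $m$ disks of the next generation, its \emph{children}, at mutual distances at least $r_{l+1}$. The \emph{limit set} consists of the points that lie in a disk of every generation.

Give mass $m^{-l}$ to each disk of generation $l$. A set of diameter less than $r_l$ meets at most one such disk. By the mass distribution principle \cite[Chapter 4]{Fa}, the limit set has Hausdorff dimension at least $\log m/\log(1/\beta)$.

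\begin{lem}\label{prune}
Consider an $(m,\beta)$-system with $m>q:=s\lceil\log_2(1/\beta)\rceil$. There are $R,t_0>0$ with the following property. For every $R$-clustered set $Z$, the system contains an $(m-q,\beta)$-system whose limit points $a$ all satisfy
\begin{equation}\label{avoid}
\la_na\notin Z\qquad\text{whenever }|\la_n|\ge t_0.
\end{equation}
\end{lem}

\begin{proof}
Let $\rho$ be the maximum of $|a|$ on the initial disk, and put
\[
t_l:=\frac{1+2\rho}{r_{l+1}},\qquad R:=\frac{2(1+2\rho)}{\beta^2}+2\rho.
\]
Then $t_0\ge1$ and $t_{l+1}=t_l/\beta$. Among the terms with $t_l\le|\la_n|\le t_{l+1}$, choose a maximal set $F_l$ with mutual distances at least $1$. This range is covered by $\lceil\log_2(1/\beta)\rceil$ annuli of ratio $2$, so $\#F_l\le q$. Every term in the range is at distance less than $1$ from $F_l$.

Fix a disk of generation $l$. Say that $\mu\in F_l$ \emph{spoils} one of its children if $\la a\in Z$ for some $a$ in that child and some $\la$ with $|\la-\mu|<1$. Suppose that $\mu$ spoils two children, through $(\la,a)$ and $(\la',a')$. Then
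\[
1+2\rho=t_lr_{l+1}\le|\mu a-\mu a'|\le2t_{l+1}r_l=R-2\rho.
\]
Since $|\la a-\mu a|\le\rho$ and $|\la'a'-\mu a'|\le\rho$, we get $1\le|\la a-\la'a'|\le R$. This is impossible, because $Z$ is $R$-clustered.

So at most $q$ children are spoiled. Starting from the initial disk, keep $m-q$ unspoiled children of every disk that has been kept. The ranges $[t_l,t_{l+1}]$ cover $[t_0,\infty)$, and \eqref{avoid} follows.
\end{proof}

\begin{lem}\label{systems}
{\rm(a)} Every uniformly perfect set $P$ contains the limit set of a system satisfying the hypothesis of Lemma \ref{prune}.

{\rm(b)} For every $k\ge2$, every closed disk is the initial disk of a $(k^2,1/(3k))$-system.
\end{lem}

\begin{proof}
(a) Let $c$ be the constant of $P$, and put $\theta:=c/6$. For $x\in P$ and $0<r\le\diam P$, choose $y\in P$ with $cr/2\le|x-y|\le r/2$. The closed disks of radius $\theta r$ about $x$ and $y$ lie in the closed disk of radius $r$ about $x$, and are at distance at least $\theta r$. Iterating, we get a $(2,\theta)$-system with all centers in $P$, and hence with limit set in $P$. Every $k$th generation of it forms a $(2^k,\theta^k)$-system. For large $k$ we have $2^k>s\lceil k\log_2(1/\theta)\rceil$.

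(b) In a disk of radius $r$, take a concentric $k\times k$ square grid of mesh $r/k$. Use its points as the centers of the children, which have radius $r/(3k)$.
\end{proof}

We now prove Proposition \ref{bad}. Fix a system as in Lemma \ref{prune}, with its numbers $R$ and $t_0$. Put
\[
V:=\Big\{g\in\ch(\C):\max_{|z|\le R}|g(z)-z|<\tfrac12\Big\},\qquad Z:=\{u\in\C:T_uf\in V\}.
\]
If $u,v\in Z$ and $|u-v|\le R$, then $|f(u)|<\frac12$ and $|f(u)-(u-v)|<\frac12$, so $|u-v|<1$. Thus $Z$ is $R$-clustered.

If $a$ satisfies \eqref{avoid}, then the points $T_{\la_na}f$ that belong to $V$ all lie in the compact set $\{T_uf:|u|\le t_0|a|\}$. This set is nowhere dense, so $f\notin HC(\{T_{\la_na}\})$.

By Lemma \ref{systems}(a), every uniformly perfect set contains such a point $a$. By Lemma \ref{systems}(b), for all large $k$ every disk contains a set of such points of dimension at least
\[
\frac{\log\big(k^2-s\lceil\log_2(3k)\rceil\big)}{\log(3k)}.
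\]
This tends to $2$ as $k\to\infty$. \qed

\section{Final step of the proofs of Theorems \ref{main} and \ref{groups}}

Suppose that $s(\La)=\infty$. The set $\K^d\setminus\{0\}$ is the countable union of the compact sets
\[
S_{k,N}:=\{a:\ |a_k|\ge1/N,\ \|a\|\le N\}.
\]
Both settings of Theorem \ref{groups} are preserved by permuting the coordinates. So Propositions \ref{cover} and \ref{baire} show that the common hypercyclic vectors for each $S_{k,N}$ form a dense $G_\de$ set. Baire's theorem gives the positive part of Theorem \ref{groups}, and with it (i)$\Rightarrow$(iii) in Theorem \ref{main}.

The implication (iii)$\Rightarrow$(iv) is trivial. Proposition \ref{bad} gives (iv)$\Rightarrow$(i) and the statement on Hausdorff dimension. Lemma \ref{index}(b) gives (i)$\Leftrightarrow$(ii). Theorem \ref{main} is proved.

Suppose now that $s(\La)<\infty$ and that $f$ is a common hypercyclic vector in one of the settings of Theorem \ref{groups}. Put $e_1=(1,0,\ldots,0)$.

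In (A), restriction to the line $\C e_1$ is a continuous surjection onto $\ch(\C)$ that intertwines $T_{ue_1}$ with $T_u$. The restriction of $f$ therefore contradicts Theorem \ref{main}.

In (B), we have $T_{ue_1}f\ne f$ for all real $u\ne0$. Otherwise $\{T_{ue_1}f:u\in\R\}$ would be both compact and dense. Apply Lemmas \ref{systems}(a) and \ref{prune} to $P=[1,2]$ to get $R$ and $t_0$. By joint continuity and compactness, $f$ has an open neighborhood $V$ with $T_{ue_1}V\cap V=\emptyset$ for $1\le|u|\le R$. Hence $Z:=\{u\in\R:T_{ue_1}f\in V\}$ is $R$-clustered, and some $a\in[1,2]$ satisfies \eqref{avoid}. As in Section 5, $f\notin HC(\{T_{\la_nae_1}\})$, a contradiction. Theorem \ref{groups} is proved. \qed

\section{Proof of Theorem \ref{param}}

The first assertion is part of Theorem \ref{main}. For the second, by Proposition \ref{baire} and Baire's theorem, it suffices to prove the following: a non-empty compact set $S\subset\C^*$ with no uniformly perfect subset has the covering property.

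Fix $0<\e\le R$, and let $0<r\le|a|\le\rho$ on $S$. Put $Q:=\max\{1+3R/\e,\,2\rho/r\}$. Let $C$ bound the ratios of the subsequence in the hypothesis. From that subsequence extract a further one, again denoted $(\mu_n)$, by starting beyond $R/r$ and always passing to the first term of modulus at least $Q$ times the current one. Then
\[
|\mu_1|>R/r,\qquad Q\le|\mu_{n+1}/\mu_n|\le CQ.
\]
The sets $\{0\},\mu_1S,\mu_2S,\ldots$ are at mutual distances greater than $R$. Write $r_n:=1/|\mu_n|$.

Fix $N$ and put $F_{N+1}:=S$. For $n=N,N-1,\ldots,1$, choose a maximal subset $Y_n$ of $F_{n+1}$ with mutual distances greater than $Rr_n$, and put
\[
F_n:=\{x\in F_{n+1}:\ \dist(x,Y_n)\ge\e r_n\}.
\]
Each $Y_n$ is finite. If $F_1=\emptyset$ for some $N$, then $W:=\bigcup_{n\le N}\mu_nY_n$ is as required in the covering property.

Suppose instead that $F_1\ne\emptyset$ for every $N$. By maximality, each $x\in F_n$ has a companion $y\in Y_n\subset F_{n+1}$ with $\e r_n\le|x-y|\le Rr_n$, and $x$ itself lies in $F_{n+1}$. Starting from a point of $F_1$, we obtain points $x_\sigma\in S$, indexed by the binary words of length at most $N$, such that
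\begin{equation}\label{tree}
x_{\sigma0}=x_\sigma,\qquad\e r_n\le|x_{\sigma1}-x_\sigma|\le Rr_n\quad\text{if $\sigma$ has length }n-1.
\end{equation}
Let $N\to\infty$. Since $S$ is compact, a diagonal argument yields points of $S$ that satisfy \eqref{tree} for all finite words.

We have $\sum_{k>n}Rr_k\le Rr_n/(Q-1)\le\e r_n/3$. So along each $\omega\in\{0,1\}^\N$ the points converge to some $x_\omega\in S$. If $\omega$ and $\omega'$ first differ at the $n$th place, then
\[
\e r_n/3\le|x_\omega-x_{\omega'}|\le2Rr_n.
\]
Thus $P:=\{x_\omega\}$ is a compact subset of $S$ with $0<\diam P\le2Rr_1$.

Given $\omega$ and $0<h\le\diam P$, let $n$ be the least integer with $2Rr_n\le h$. Then $2Rr_n\ge h/(CQ)$. Changing the $n$th digit of $\omega$ gives a point of $P$ whose distance from $x_\omega$ lies between $\e h/(6RCQ)$ and $h$. So $P$ is uniformly perfect, a contradiction. \qed

\section{Proof of Theorem \ref{freq}}

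Under the hypotheses of the theorem, $\la_n\to\infty$.

We first prove necessity. Suppose that $\ld(\cn_M)=0$, and let $\La':=(\la_n)_{n\notin\cn_M}$. If $M+1$ terms of $\La'$ lay in an annulus $t\le|z|\le2t$, the smallest of their indices would belong to $\cn_M$. Hence $s(\La')\le M$. By Theorem \ref{main}, for every entire $f$ there are $a\ne0$ and a non-empty open set $V$ such that $T_{\la_na}f\notin V$ for all $n\notin\cn_M$. So $f$ is not frequently hypercyclic for $(T_{\la_na})$.

From now on assume that $\ld(\cn_M)>0$ for every $M$. The next lemma replaces Proposition \ref{cover}. Its upper bound will let us superpose infinitely many constructions.

\begin{lem}\label{density}
Let $\kappa\ge1$, $\e,R>0$ and $0<\eta<1$, and put $S:=\{a\in\C:1/\kappa\le|a|\le\kappa\}$. There are an $R$-split set $W\subset\C$ and $\gamma>0$ such that, for every $a\in S$,
\begin{enumerate}
\item[(a)] $\ld\{n:\dist(\la_na,W)<\e\}\ge\gamma$;
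\item[(b)] $\#\{n\le N:\dist(\la_na,W)\le R\}\le\eta N$ for all $N\in\N$.
\end{enumerate}
\end{lem}

\begin{proof}
{\bf Step 1. Blocks.} Say that $n$ has \emph{height} $m\ge0$ if $2^m\le|\la_n|<2^{m+1}$. All but finitely many $n$ have a height, and the integers of height $m$ form an interval. A \emph{block} of height $m$ is a non-empty intersection of this interval with a dyadic interval $[2^l,2^{l+1})$. All blocks of a given height, except possibly the first and the last, are full dyadic intervals. Therefore, among the blocks of a given height,
\begin{enumerate}
\item[1)] each cardinality occurs at most three times;
\item[2)] for any $M$, those with fewer than $M$ elements contain at most $4M$ integers in total.
\end{enumerate}

{\bf Step 2. Random selection.} Put $\de:=\min\{\e/4,1/(2\kappa)\}$ and $G:=\de(\Z+i\Z)$, and define $[z]$ as in Section 3. Let
\[
\Omega:=\{u\in G:|u|\le R+3\de\},\qquad\theta:=\frac{\eta}{8\,\#\Omega}.
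\]
Toss independent coins $\xi(x)$, $x\in G$, with $\Pb(\xi(x)=1)=\theta$. Call $x$ \emph{isolated} if $\xi(x)=1$ and $\xi=0$ on the rest of $x+\Omega$. This has probability $p:=\theta(1-\theta)^{\#\Omega-1}$. Call $x$ \emph{exposed} if $\xi=1$ somewhere on $x+\Omega$. This has probability at most $\eta/8$.

Let $Y_m$ be the set of points of $2^{-m}G$ within distance $2^{-m}\de$ of $S$. Their moduli lie in $[1/(2\kappa),2\kappa]$. For every $a\in S$ and every $m$ we can choose $b=b(a,m)\in Y_m$ such that
\begin{equation}\label{round}
|\la_na-[\la_nb]|\le3\de\qquad\text{for all $n$ of height }m.
\end{equation}
There is also an integer $L$ such that, if $n,n'$ have heights $m,m'$ and $|b|,|b'|\in[1/(2\kappa),2\kappa]$, then
\begin{equation}\label{L}
|\la_nb-\la_{n'}b'|\le2R+8\de\quad\Longrightarrow\quad|m-m'|\le L.
\end{equation}
Indeed, the left-hand inequality gives $2^m/(2\kappa)\le2^{m'}(4\kappa+2R+8\de)$, and the same holds with $m,m'$ exchanged.

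For a block $B$ of height $m$ and $b\in Y_m$, let $E(B,b)$ be the event that one of the following happens:
\begin{itemize}
\item $[\la_nb]$ is isolated for fewer than $\frac p2\#B$ indices $n\in B$;
\item $[\la_nb]$ is exposed for more than $\frac\eta4\#B$ indices $n\in B$.
\end{itemize}
This event is determined by the coins in the sets $[\la_nb]+\Omega$, $n\in B$, of which there are at most $\#B\,\#\Omega$. The sequence $\La$ is separated and $|b|\ge1/(2\kappa)$. So each coin lies in at most $C_0$ of these sets, with $C_0$ independent of $B$ and $b$. By \eqref{mcd} there is $c>0$, independent of $B$ and $b$, such that
\[
\Pb(E(B,b))\le4e^{-c\,\#B}.
\]

If $(B',b')$ is a neighbor of $(B,b)$, then $|\la_nb-\la_{n'}b'|\le2R+8\de$ for some $n\in B$ and $n'\in B'$. By \eqref{L}, the heights of $B$ and $B'$ differ by at most $L$. For given $b,n,n'$, the point $b'\in2^{-m'}G$ lies in a disk of radius $2^{-m'}(2R+8\de)$. This leaves at most $C_1:=(4R/\de+17)^2$ choices. So for each $B'$ there are at most $C_1\,\#B\,\#B'$ neighbors $(B',b')$.

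Choose $M$ so large that
\[
3(2L+1)C_1\sum_{j\ge M}je^{-cj/2}\le\frac c8\qquad\text{and}\qquad e^{cM/4}\ge4.
\]
Keep only the events with $\#B\ge M$, and give them the weights $y=e^{-c\,\#B/2}\le1/2$. By 1), the weights of the neighbors of $(B,b)$ add up to at most $c\,\#B/8$. Since $4e^{-c\,\#B}\le e^{-3c\,\#B/4}$, Lemma \ref{lll} applies. Fix values of the coins for which no $E(B,b)$ with $\#B\ge M$ occurs.

{\bf Step 3. The lower bound.} Choose an integer $M'\ge M$ with $4M(2L+1)/M'\le\eta/4$. Call a block \emph{long} if it has at least $M'$ elements. Let $W'$ be the set of isolated points of the form $[\la_nb]$, where $n$ lies in a long block of some height $m$ and $b\in Y_m$. The set $W'$ is $R$-split.

Let $I$ be the union of the long blocks. Take $n\in\cn_{3M'}$ with $n\ge3M'$ and $|\la_n|\ge1$. Along $n,n+1,\ldots,n+3M'$, the height and the dyadic interval each change at most once. So these integers lie in at most three blocks, and one of the blocks is long. It follows that
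\[
\ld(I)\ge\frac{\ld(\cn_{3M'})}{3M'+1}>0.
\]
Let $a\in S$. By \eqref{round}, at least a proportion $p/2$ of the indices in each long block satisfy $\dist(\la_na,W')<\e$. The interval $[1,2^l)$ contains every block that it meets. Comparing $N$ with the largest power of $2$ not exceeding it, we obtain (a) for $W'$, with $\gamma:=p\,\ld(I)/4$.

{\bf Step 4. The upper bound.} Let $a\in S$, and let $N$ be large enough to have a height $m_N$. Consider an index $n\le N$ of height $m$ with $\dist(\la_na,W')\le R$. By \eqref{round}, the point $[\la_nb(a,m)]$ is exposed. Every block that meets $[1,N]$ is contained in $[1,2N]$. So the blocks with at least $M$ elements contribute at most $\eta N/2$ such indices.

Suppose that $n$ lies in a block with fewer than $M$ elements. By the definition of $W'$ and \eqref{L}, $m$ is within $L$ of the height $m'$ of a long block, and $m'\le m_N+L$. The long blocks of height less than $m_N$ are contained in $[1,N]$. Hence there are at most $N/M'+L+1$ possible values of $m'$. By 2), the number of these indices $n$ is at most
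\[
4M(2L+1)\Big(\frac N{M'}+L+1\Big)\le\frac{\eta N}4+4M(2L+1)(L+1).
\]
Only finitely many $n$ have no height. So there is $N_0$, independent of $a$, such that $W'$ satisfies the inequality in (b) for $N\ge N_0$.

Finally put $W:=\{w\in W':|w|>\kappa|\la_{N_0}|+R\}$. No index $n\le N_0$ is now counted in (b), so (b) holds for all $N$. Property (a) persists because $\la_na\to\infty$.
\end{proof}

We also need a standard consequence of Runge's theorem.

\begin{lem}\label{infinite}
Let $D_1,D_2,\ldots$ be pairwise disjoint closed disks of radii at least $1$. For any polynomials $g_j$ and any numbers $\tau_j>0$, there is an entire function $f$ with $|f-g_j|<\tau_j$ on $D_j$ for every $j$.
\end{lem}

\begin{proof}
By comparing areas, a bounded set meets only finitely many $D_j$. Let $K_0=\emptyset$, and for $l\ge1$ let $K_l$ be the union of $\{|z|\le l\}$ with all the $D_j$ that meet it. By Janiszewski's theorem, $K_l$ has connected complement, and this remains true when finitely many further $D_j$ are added.

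Runge's theorem gives successively polynomials $f_1,f_2,\ldots$ such that $|f_{l+1}-g_j|<\tau_j/2$ on each $D_j$ contained in $K_{l+1}$ but not in $K_l$, and
\[
|f_{l+1}-f_l|<2^{-l-1}\min\big(\{1\}\cup\{\tau_j:D_j\subset K_l\}\big)\quad\text{on }K_l.
\]
Their limit is the required function.
\end{proof}

We can now finish the proof of Theorem \ref{freq}. Let $(h_k)$ list the polynomials with coefficients in $\mathbb{Q}+i\mathbb{Q}$, each one infinitely often. Choose $0<\e_k<1$ such that $|h_k(z+u)-h_k(z)|<1/k$ for $|z|\le k$ and $|u|<\e_k$. Put $S_k:=\{a:1/k\le|a|\le k\}$. For $k=1,2,\ldots$ in turn, apply Lemma \ref{density} with
\[
\kappa=k,\qquad\e=\e_k,\qquad R=2k+3,\qquad\eta=\eta_k:=2^{-k}\min\{1,\gamma_1,\ldots,\gamma_{k-1}\},
\]
and call the outcome $W_k,\gamma_k$. Define
\[
W_k^*:=\{w\in W_k:\ \dist(w,W_l)>2l+2\text{ for all }l>k\}.
\]

Let $a\in S_k$. If $|\la_na-w|<\e_k$ with $w\in W_k\setminus W_k^*$, then $\dist(\la_na,W_l)\le2l+3$ for some $l>k$. Since $a\in S_l$, part (b) of Lemma \ref{density} shows that this happens for at most $N\sum_{l>k}\eta_l\le\gamma_kN/2$ indices $n\le N$. Hence
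\begin{equation}\label{hits}
\ld\{n:\dist(\la_na,W_k^*)<\e_k\}\ge\gamma_k/2\qquad(a\in S_k).
\end{equation}

The disks $|z-w|\le k+1$, for $k\in\N$ and $w\in W_k^*$, are pairwise disjoint. By Lemma \ref{infinite} there is an entire function $f$ with $|f(z)-h_k(z-w)|<1/k$ on each of them. For every $n$ counted in \eqref{hits} we get
\[
\max_{|z|\le k}|f(z+\la_na)-h_k(z)|<2/k.
\]
Let $a\ne0$ and let $V$ be a non-empty open set. There is $k$ such that $a\in S_k$ and $V$ contains every entire function within $2/k$ of $h_k$ on $|z|\le k$. By \eqref{hits}, $\{n:T_{\la_na}f\in V\}$ has positive lower density. \qed

\section{Examples of sequences}

Sets of positive numbers below are enumerated in increasing order.

\medskip
1) \emph{The earlier sufficient conditions imply $s(\La)=\infty$.}

Suppose that $\la_n\to\infty$ and $i(\La)=1$, and let $\e>0$. For large $t$, each ring $t(1+\e)^{2j}\le|z|\le t(1+\e)^{2j+1}$, $j\ge0$, contains a term. These rings are at mutual distances at least $1$. The number of them inside $t\le|z|\le2t$ tends to infinity as $\e\to0$, so $s(\La)=\infty$.

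Next, if $s(\La)<\infty$, then every subsequence with $|\mu_{n+1}|-|\mu_n|\ge1$ for large $n$ eventually satisfies $|\mu_n|\sum_{k\ge n}1/|\mu_k|\le2s(\La)$. This rules out $(\Sigma)$, (SG) and (C). In particular, the result of \cite{T3} extends from circles to all of $\C^*$.

\medskip
2) \emph{New sequences with common hypercyclic functions.}

The set $\{2^k+j:k\in\N,\ 1\le j\le k\}$ has $s(\La)=\infty$. It has $i(\La)=2$ and $\sum1/\la_n<\infty$. It also fails (SG), since a lacunary subsequence eventually takes at most one term for each $k$.

We may replace $2^k$ by any integers $t_k\ge k$ with $t_{k+1}\ge t_k+k$. Thus a sequence with a common hypercyclic function can grow faster than any prescribed rate.

The numbers $2^ke^{2\pi ij/k}$, $1\le j\le k$, also have $s(\La)=\infty$. Their moduli are powers of $2$, so even (C) fails.

\medskip
3) \emph{New sequences without common hypercyclic functions.}

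Each of the sets
\[
\{2^k\}\cup\{3^k\},\qquad\{2^k\}\cup\{2^k+k\},\qquad\{2^k+j/k:1\le j\le k\}
\]
has $s(\La)<\infty$. All three have $\liminf\la_{n+1}/\la_n=1$, so they lie outside the non-existence theorems of \cite{CTV} and \cite{Ba}. The third shows that the separation in the definition of $s(\La)$ cannot be dropped.

Theorem \ref{param} applies to these sequences and to $\la_n=2^n$. None of them has a common hypercyclic function for the middle-third Cantor set in $[1,2]$. Yet each has one for a compact parameter set of Hausdorff dimension $2$, because Stankewitz, Sugawa and Sumi \cite{SSS} constructed such a set with no uniformly perfect subset.

\medskip
4) \emph{Frequent hypercyclicity.}

If $\La$ satisfies the hypotheses of Theorem \ref{freq} and $|\la_{n+1}/\la_n|\to1$, then every $\cn_M$ is cofinite. So $n^2$ and $e^{n^b}$, $0<b<1$, admit a function that is frequently hypercyclic for all $a\in\C^*$. The same holds for the sets $\{t_k+j:1\le j\le k\}$ in 2), for which every $\cn_M$ has density $1$.

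On the other hand, $\{2^k\}\cup\{2^{2^k}+j:1\le j\le k\}$ has $s(\La)=\infty$, while $\cn_2$ has density $0$. This sequence has a residual set of common hypercyclic functions and no common frequently hypercyclic one.

\end{document}
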